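# Thin modules over shifted quantum toroidal $\mathfrak{gl}_n$: a complete classification by lozenge tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all irreducible thin modules over all shifted quantum toroidal $\mathfrak{gl}_n$ algebras, $n\ge3$, assuming only that none of $q_1,q_2,q_3$ is a root of unity. No local finiteness or highest weight condition is imposed. The modules correspond bijectively to pairs consisting of a flip class of lozenge tilings and a tuple of polynomials. We give the action and the $q$-character explicitly and determine the totally prime modules. The tiled regions may have holes, and this yields a 52-dimensional counterexample to a conjecture of Freitas and Mukhin. We also extend the classification to $n=1,2$.

## 1. Introduction

A module over a quantum toroidal algebra is *thin* if the Cartan currents act diagonally with simple joint spectrum.

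**Known results.** Nazarov and Tarasov [NT] classified the finite-dimensional irreducible modules of this kind for the Yangian of $\mathfrak{gl}_n$. For toroidal algebras and their shifted versions, many thin modules have been built from plane partitions [FJMM1, GLY, NW, JM]. Jimbo and Mukhin [JM] observed that all known examples in type A are labelled by plane partitions, and asked how many thin modules there are.

To my knowledge, the strongest classification is that of Freitas and Mukhin [FM, Theorem 5.13]. For $n\geq 3$ they classify the irreducible thin modules under three hypotheses:

- the algebra is unshifted;
- $q_1,q_2$ are multiplicatively independent;
- the restriction to each quantum affine $\mathfrak{sl}_2$ is a sum of finite-dimensional type one modules.

For shifted algebras they construct thin modules from *truncated chain configurations* [FM, Theorem 7.2]. They conjecture that these give all totally prime irreducible thin modules [FM, Conjecture 7.3], and they leave the parametrization of all irreducible thin modules open.

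**New results.** Theorem A removes local finiteness, allows every shift, and allows multiplicative relations between the parameters, such as $q_1=q_3$. It lists every irreducible thin module exactly once. Theorem B factors these modules and identifies the totally prime ones. Theorem C shows that [FM, Conjecture 7.3] is false.

**Borrowed ideas.** Lemma 4.1 is of a standard type; see [MY, JM]. Moving raising operators past lowering operators along a closed path is an idea from the proof of [FM, Theorem 5.5]. Defining matrix coefficients by means of a total order follows [JM]. Height functions go back to Thurston [T], and Proposition 3.2 is in the spirit of Propp [P]. The passage between dimers and monomial modules is familiar from [MR]. The main new steps are Lemma 5.4, which extracts a tiling from an arbitrary irreducible thin module, and the finiteness statement in Proposition 3.3.

## 2. Definitions and main theorems

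### 2.1. The algebra

Until Section 8, let $n\ge3$. Put $q_1=d/q$, $q_2=q^2$, $q_3=1/(dq)$. **We assume that none of $q_1,q_2,q_3$ is a root of unity.** For $i\in\mathbb Z/n$ set
$$g_{ii}(z,w)=z-q_2w,\qquad g_{i,i+1}(z,w)=z-q_1w,\qquad g_{i,i-1}(z,w)=d(z-q_3w).$$
For the remaining pairs choose $g_{ij}=-g_{ji}=\pm1$.

Let $\mathbf s\in\mathbb Z^n$. The algebra $\mathcal E_{n,\mathbf s}$ of [FM, §7.1] is generated by the coefficients of two-sided series $E_i(z),F_i(z)$ and of mutually commuting series
$$K_i^+(z)=z^{s_i}\bigl(K_i^++O(z^{-1})\bigr),\qquad K_i^-(z)=K_i^-+O(z),$$
with $K_i^\pm$ invertible. With $\delta(z)=\sum_{k\in\mathbb Z}z^k$, the relations are
$$\begin{gathered}
g_{ij}(z,w)Y_i(z)E_j(w)+g_{ji}(w,z)E_j(w)Y_i(z)=0\qquad(Y=K^\pm,E),\\
g_{ji}(w,z)Y_i(z)F_j(w)+g_{ij}(z,w)F_j(w)Y_i(z)=0\qquad(Y=K^\pm,F),\\
[E_i(z),F_j(w)]=\frac{\delta_{ij}\,\delta(w/z)}{q-q^{-1}}\bigl(K_i^+(z)-K_i^-(z)\bigr),
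\end{gathered}\tag{1}$$
together with the Serre relations, for $Y=E,F$ and $j=i\pm1$:
$$\operatorname{Sym}_{z_1,z_2}\bigl(Y_i(z_1)Y_i(z_2)Y_j(w)-(q+q^{-1})Y_i(z_1)Y_j(w)Y_i(z_2)+Y_j(w)Y_i(z_1)Y_i(z_2)\bigr)=0 .$$
The unshifted algebra $\mathcal E_n$ is the quotient of $\mathcal E_{n,\mathbf 0}$ by $K_i^+K_i^-=1$.

The joint eigenvalues of the $K_i^\pm(z)$ are called *$\ell$-weights*. The *$q$-character* $\chi_q$ of a thin module is the formal sum of its $\ell$-weights.

### 2.2. The triangular lattice

Write the group $X=\mathbb Z/n\times\mathbb C^\times$ additively. The *colour* of $(i,a)\in X$ is $i$. Put
$$\epsilon_1=(1,q_1^{-1}),\qquad \epsilon_2=(0,q_2^{-1}),\qquad \epsilon_3=(-1,q_3^{-1}).$$
These elements are distinct, have infinite order, and sum to zero. Hence the six elements $\pm\epsilon_k$ are distinct, and $\epsilon_i+\epsilon_j+\epsilon_k=0$ only if $\{i,j,k\}=\{1,2,3\}$.

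Draw arrows $x\to x+\epsilon_k$. Two vertices are *adjacent* if an arrow joins them. A *triangle* is a directed 3-cycle. Each arrow lies in exactly two triangles, and each vertex lies in six. Each connected component of $X$ is a triangulated plane or cylinder.

For $x=(i,a)$ and $y=(j,b)$ write $g(x,y)=g_{ij}(a,b)$. Then $g(x,y)=0$ if and only if $x\to y$.

For a tuple $\phi=(\phi_i)$ of nonzero rational functions, write $\phi(x)=\phi_i(a)$. Let $p_\phi(x)$ be the order of the pole of $\phi_i$ at $a$, counted negatively at a zero. Define tuples $A_y$ by
$$(A_y)_i(z)=-g_{ji}(b,z)/g_{ij}(z,b).$$
Note that $A_x(x)=-1$. For finitely supported $h:X\to\mathbb Z$ put $A^h=\prod_y A_y^{h(y)}$. Then
$$p_{\phi A^{-h}}=p_\phi+Dh,\qquad (Dh)(x)=\sum_{k}\bigl(h(x-\epsilon_k)-h(x+\epsilon_k)\bigr).\tag{2}$$

The matrix of $D$ is antisymmetric. Also $D=(\tau_1-1)(\tau_2-1)(\tau_3-1)$, where $\tau_kh(x)=h(x-\epsilon_k)$. Since each $\epsilon_k$ has infinite order, **$D$ is injective on finitely supported functions**. In particular, the $A_y$ are multiplicatively independent.

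### 2.3. Lozenge systems

A *packing* is a set $M$ of arrows containing at most one arrow of each triangle. Each arrow is the short diagonal of a lozenge, so a packing is a set of non-overlapping lozenges.

A vertex is *addable* if its three incoming arrows lie in $M$, and *removable* if its three outgoing arrows do. In either case it is *flippable*. The *flip* $x^+$ at an addable vertex replaces the three incoming arrows by the three outgoing ones. Its inverse is $x^-$. Flips preserve the number of arrows of $M$ in each triangle.

Let $k_M(x)$ be the number of arrows of $M$ incident to $x$. An incoming and an outgoing arrow at $x$ lie in a common triangle unless they are parallel. So $k_M(x)\le3$, with equality exactly when $x$ is flippable.

**Definition.** A *lozenge system* $\mathcal L=(S,\mathcal C)$ consists of a set $S\subset X$ and an equivalence class $\mathcal C$ of packings under finite sequences of flips at vertices of $S$, such that:

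- **(L1)** each $x\in S$ is flippable in some $M\in\mathcal C$;
- **(L2)** each arrow of each $M\in\mathcal C$ has an end in $S$;
- **(L3)** in one, hence every, $M\in\mathcal C$, only finitely many vertices of $S$ are flippable.

The members of $\mathcal C$ are thus lozenge tilings of the union of the unit hexagons centred at $S$.

Conditions (L1) and (L2) only remove redundancy. Start from any packing and any vertex set satisfying (L3). Discard the vertices that never become flippable, and then the arrows with no end in the remaining set. The result is a lozenge system. Proposition 3.2 describes (L1) and $\mathcal C$ without reference to flips.

Fix a base packing $M_0\in\mathcal C$ for each $\mathcal L$. Let $m_M$ be the indicator function of $M$, and put $m_0=m_{M_0}$. The *height* $h_M(x)$ is the signed number of flips at $x$ on the way from $M_0$ to $M$. It satisfies
$$m_M(x\to y)=m_0(x\to y)+h_M(x)-h_M(y),\qquad k_M=k_{M_0}+Dh_M.\tag{3}$$
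It is well defined because $D$ is injective, and it determines $M$. Put
$$p_M(x)=\begin{cases}k_M(x)-2,&x\in S,\\ k_M(x)-\max_{M'\in\mathcal C}k_{M'}(x),&x\notin S.\end{cases}$$

A tuple $P=(P_i)$ of polynomials is *admissible* if $P_i(0)\ne0$ for all $i$, and $P(x)\neq0$ for all $x\in S$. For such $P$ define $\phi_0$ by
$$\phi_{0,i}(z)=P_i(z)\prod_{a\in\mathbb C^\times}(1-z/a)^{-p_{M_0}(i,a)}.\tag{4}$$

### 2.4. The theorems

**Theorem A.**

1. For every lozenge system $\mathcal L$ and admissible $P$, the product (4) is finite. Put $s_i=\deg\phi_{0,i}$. Formulas (8) below define an irreducible thin $\mathcal E_{n,\mathbf s}$-module $V(\mathcal L,P)$ with basis $\mathcal C$.
2. Its $q$-character is $\phi_0\sum_hA^{-h}$. The sum is over all $h:X\to\mathbb Z$ with finite support contained in $S$ such that $h(y)\le h(x)+m_0(x\to y)$ for all arrows $x\to y$.
3. Every irreducible thin module over any $\mathcal E_{n,\mathbf s}$ is isomorphic to $V(\mathcal L,P)$ for exactly one pair $(\mathcal L,P)$. It is determined by its $q$-character.
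4. The irreducible thin $\mathcal E_n$-modules are those with $\mathbf s=\mathbf 0$ and $\phi_{0,i}(0)\phi_{0,i}(\infty)=1$ for all $i$.

By (2) and (3), changing the base packing only rescales the $P_i$. For $S=\varnothing$ we obtain the one-dimensional module $L_P$ of $\ell$-weight $P$.

Tensor products use the Drinfeld coproduct
$$\Delta E=1\otimes E+E\otimes K^-,\qquad \Delta F=F\otimes1+K^+\otimes F,\qquad \Delta K^\pm=K^\pm\otimes K^\pm.$$
As in [FM], all modules are sums of finite-dimensional generalized $\ell$-weight spaces. A thin module is *totally prime* if, in every factorization $W'\otimes W''$, one factor is $L_P$ with $P$ constant.

**Theorem B.** The set $S$ has finitely many connected components. They carry lozenge systems $\mathcal L_1,\dots,\mathcal L_l$, with base packings inherited from $M_0$, and
$$V(\mathcal L,P)\cong V(\mathcal L_1,1)\otimes\dots\otimes V(\mathcal L_l,1)\otimes L_P .$$
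If $S\ne\varnothing$, then $V(\mathcal L,P)$ is totally prime if and only if $S$ is connected and $P$ is constant.

**Theorem C.** Let $q_1,q_2$ be multiplicatively independent. For every $n\ge3$ there is a 52-dimensional irreducible, thin, totally prime module that is not a spectral shift of the module of any truncated chain configuration. It is a tensor factor of an irreducible thin module over the unshifted algebra $\mathcal E_n$.

## 3. Combinatorics of lozenge systems

**Lemma 3.1 (sorting).** Consider words in letters $x^\pm$. Allow two consecutive letters of opposite signs to be swapped if their vertices differ, and deleted if their vertices agree. Then every word can be made *reduced*, meaning that no vertex occurs with both signs. In a reduced word, all letters of either chosen sign can be moved to the front.

*Proof.* Suppose $x^+$ occurs before $x^-$; the other case is symmetric. Swap minus letters leftwards as long as possible. This $x^-$ never passes this $x^+$, so we end with a consecutive pair $y^+y^-$. Delete it and use induction. The last assertion is clear. ∎

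The lemma applies to sequences of flips. Indeed, adjacent vertices are never both addable or both removable. So consecutive flips of opposite signs occur at equal or non-adjacent vertices. Flips at distinct non-adjacent vertices involve disjoint sets of arrows and can be swapped.

Call an arrow *free* if it is not in $M_0$. An *ancestor* of $x$ is a vertex from which $x$ can be reached along free arrows; $x$ is its own ancestor. Define *descendants* similarly.

**Proposition 3.2.**

(a) Condition (L1) holds if and only if, for each $x\in S$, either the ancestors or the descendants of $x$ form a finite subset of $S$ containing no free directed cycle.

(b) The heights of a lozenge system are exactly the functions $h$ in Theorem A(2).

*Proof.* By (3), a free directed cycle contains no arrow of any $M\in\mathcal C$. So its vertices are never flippable.

(a) Under (L1), each $x\in S$ has $h_M(x)\ne0$ for some $M$. Suppose $h_M(x)>0$. By (3), $h_M>0$ at all ancestors of $x$. So they form a finite subset of $S$ with no free cycle. Conversely, suppose the ancestors form such a set. Order them so that free arrows point forward. By (3), the flips $u^+$ can be performed in this order. Descendants are treated symmetrically.

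(b) Heights satisfy the inequalities by (3). Conversely, let $h\ne0$ satisfy them. Suppose $\max h>0$; the case $\min h<0$ is symmetric. Let $U\subset S$ be the finite set where the maximum is attained. No free arrow enters $U$, and $U$ contains no free cycle. So some $x\in U$ is addable. Replace $M_0$ by its flip at $x$ and $h$ by $h-\mathbf 1_x$. The inequalities are preserved, and we conclude by induction on $\sum|h|$. ∎

**Proposition 3.3.** In a lozenge system, each $p_M$ has finite support.

*Proof.* By (3), it suffices to treat $M_0$. Call $M$ *upper* if it is obtained from $M_0$ by plus flips only, and *lower* if by minus flips only.

*Step 1.* We find a finite set $Z$ such that
$$k_M(x)-k_{M_0}(x)\le \mathbf 1_S(x)\quad\text{if }x\notin Z,\ M\text{ is upper or lower, and }h_M(x)=0.\tag{5}$$
Reversing all arrows exchanges upper and lower, so we consider only upper $M$.

Let $\nu(x)\le\infty$ be the supremum of $h_M(x)$ over upper $M$. By (3), $\nu(y)\le\nu(x)+m_0(x\to y)$. Let $N$ have basis $[x,l]$ for integers $1\le l\le\nu(x)$, and put $[x,l]=0$ for $l>\nu(x)$. Define
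$$t_k[x,l]=[y,\ l+m_0(x\to y)],\qquad y=x+\epsilon_k .$$
By the inequality for $\nu$, this formula is also valid when $l>\nu(x)$.

If $[x,l]\ne0$ then $x\in S$, so each triangle at $x$ contains exactly one arrow of $M_0$. Hence, for $j\ne k$ and $u=x+\epsilon_j+\epsilon_k$,
$$t_jt_k[x,l]=[u,\ l+1-m_0(u\to x)]=t_kt_j[x,l].$$
Thus $N$ is an $X$-graded $\mathbb C[t_1,t_2,t_3]$-module, with $\deg t_k=\epsilon_k$.

For upper $M$, the vectors $[x,l]$ with $l>h_M(x)$ span a submodule $N_M$, by (3). Suppose a basis vector $[y,l]$ of $N_M$ is not $t_k$ times a basis vector of $N_M$ for any $k$. Then $l-m_0(x\to y)\le h_M(x)$ for all three arrows $x\to y$. That is,
$$m_M(x\to y)\ge l-h_M(y)\ge1.$$
So $y\in S$ is addable in $M$, and $l=h_M(y)+1$. Therefore
$$\dim\bigl(N_M/\textstyle\sum_kt_kN_M\bigr)_y\le\mathbf 1_S(y).\tag{6}$$

For $M=M_0$ we have $N_M=N$, and by (L3) there are finitely many such exceptional basis vectors. We claim that they generate $N$. Assign to $[y,l]$ the least number of plus flips needed to reach $h(y)\ge l$. If $[y,l]=t_k[x,l']$, then (3) shows that $[x,l']$ has a strictly smaller number. Induction proves the claim.

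Let $H_*$ denote Koszul homology with respect to $t_1,t_2,t_3$. By Hilbert's basis theorem, $H_1(N)$ is finitely generated. It is killed by all $t_k$, so it is finite-dimensional. Let $Z$ contain the degrees in which it is nonzero.

In degree $x$, the Koszul complex of $Q=N/N_M$ is
$$Q_x\to\bigoplus_kQ_{x+\epsilon_k}\to\bigoplus_kQ_{x-\epsilon_k}\to Q_x ,$$
and $\dim Q_y=h_M(y)$. If $h_M(x)=0$, the outer terms vanish. Using the long exact sequence, we get
$$(Dh_M)(x)\le\dim H_1(Q)_x\le\dim H_1(N)_x+\dim H_0(N_M)_x .$$
Together with (3) and (6), this proves (5).

*Step 2.* Let $x\notin S\cup Z$. By Lemma 3.1, each height is the sum of an upper height and a lower height. So (3) and (5) give $k_M(x)\le k_{M_0}(x)$ for all $M\in\mathcal C$. Hence $p_{M_0}(x)=0$.

Now let $x\in S\setminus Z$. Take a shortest sequence of flips that starts at $M_0$ and ends with a flip at $x$. All its flips have the same sign. Otherwise, move the last flip whose sign differs from the final one to the right. It either cancels or passes the final flip and can be dropped, contradicting minimality.

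Applying (5) just before the final flip gives $3-k_{M_0}(x)\le1$. So $p_{M_0}(x)=0$ unless $x$ is flippable in $M_0$. Condition (L3) completes the proof. ∎

## 4. Construction of the modules

For $x=(i,a)$ put $r_x(\phi)=(q-q^{-1})^{-1}\operatorname{res}_{z=a}\phi_i(z)\,dz/z$.

**Lemma 4.1.** Let $V=\bigoplus_{\phi\in\Phi}\mathbb Cv_\phi$ be a thin module with set of $\ell$-weights $\Phi$. Then each $\phi$ consists of the expansions at $\infty$ and $0$ of a tuple of rational functions with $p_\phi\le1$. Moreover,
$$E_i(z)=\sum_a\delta(a/z)\,e_{(i,a)},\qquad F_i(z)=\sum_a\delta(a/z)\,f_{(i,a)},$$
where $e_xv_\phi$ has $\ell$-weight $\phi A_x$, $f_xv_\phi$ has $\ell$-weight $\phi A_x^{-1}$, and both vanish for all but finitely many $x$. For currents of this form, relations (1) are equivalent to
$$\begin{gathered}[e_x,f_y]v_\phi=\delta_{xy}\,r_x(\phi)v_\phi,\\ g(x,y)e_xe_y+g(y,x)e_ye_x=0,\qquad g(y,x)f_xf_y+g(x,y)f_yf_x=0.\end{gathered}\tag{7}$$

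*Proof.* Let $c(w)\neq0$ be the coefficient of $v_\psi$ in $E_j(w)v_\phi$. The relation with $K_j^-(z)$ gives
$$\bigl(\psi_j^-(z)/\phi_j^-(z)-(A_{(j,w)})_j(z)\bigr)c(w)=0.$$
Here $(A_{(j,w)})_j(z)=\alpha_0+\alpha_1z/w+\cdots$, with $\alpha_1/\alpha_0=q_2^{-1}-q_2\ne0$. The coefficient of $z$ reads $(\beta-\alpha_1/w)c(w)=0$ for a constant $\beta$. So $c(w)$ is a multiple of $\delta(a/w)$ for some $a\ne0$. The other relations with the $K_i^\pm$ then give $\psi=\phi A_{(j,a)}$. Only finitely many $\psi$ occur, because each appears in the $w^0$-coefficient of $E_j(w)v_\phi$. The argument for $F$ is the same.

The last relation of (1) now gives a finite sum
$$\phi_i^+(z)-\phi_i^-(z)=\sum_a\lambda_a\delta(a/z).$$
The series $\delta(a/z)$ is the difference of the two expansions of $a/(z-a)$. Subtracting the expansions of $\sum_a\lambda_aa/(z-a)$ from $\phi_i^\pm$ therefore leaves a single series. It lies in $\mathbb C((z^{-1}))\cap\mathbb C[[z]]=\mathbb C[z]$. This proves rationality and $p_\phi\le1$, and it shows that $\lambda_a=(q-q^{-1})r_{(i,a)}(\phi)$. The equivalence of (1) and (7) follows from the linear independence of delta functions. ∎

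Put $\gamma(x,y)=-g(x,y)/g(y,x)$ whenever the denominator is nonzero. For distinct non-adjacent $x,y$,
$$\gamma(x,y)=A_y(x)^{-1}=\gamma(y,x)^{-1}.$$
Choose any total order on $X$. Set $\theta(x,y)=\gamma(x,y)$ if $y<x$ and $x,y$ are non-adjacent, and $\theta(x,y)=1$ otherwise.

Given $(\mathcal L,P)$, the product (4) is finite by Proposition 3.3. Put
$$\phi_M=\phi_0A^{-h_M},\qquad b_x(M)=\prod_y\theta(x,y)^{h_M(y)}\ne0.$$
By (2)–(4), the poles of $\phi_M$ in $X$ are simple and are exactly the flippable vertices of $S$.

Let $V(\mathcal L,P)$ have basis $|M\rangle$, $M\in\mathcal C$, where $|M\rangle$ has $\ell$-weight $\phi_M$. If $M'$ is obtained from $M$ by the flip $x^+$ with $x\in S$, set
$$f_x|M\rangle=b_x(M)\,|M'\rangle,\qquad e_x|M'\rangle=\frac{r_x(\phi_M)}{b_x(M)}\,|M\rangle.\tag{8}$$
All other matrix coefficients of $e_x,f_x$ are zero.

**Proof of Theorem A(1) and A(2).** We first check (7).

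*Equal vertices.* Clearly $e_x^2=f_x^2=0$. The commutator relation holds because $A_x(x)=-1$ gives $r_x(\phi_{M'})=-r_x(\phi_M)$.

*Adjacent vertices.* Let $x\to y\to u\to x$ be a triangle. Consecutive flips at $x$ and $y$ of opposite signs are impossible, so all mixed products vanish. After $y^+$ the packing contains $y\to u$, so it does not contain $u\to x$. Thus $f_xf_y=0$ and, reversing the flips, $e_ye_x=0$. Since $g(x,y)=0$, (7) holds.

*Distinct non-adjacent vertices.* The two flips are independent. The flip $y^+$ multiplies $b_x$ by $\theta(x,y)$ and $r_x$ by $\gamma(x,y)$. So it multiplies $r_x/b_x$ by $\theta(y,x)^{-1}$. Since $\theta(x,y)/\theta(y,x)=\gamma(x,y)$, we obtain
$$f_xf_y=\gamma(x,y)f_yf_x,\qquad e_xe_y=\gamma(y,x)e_ye_x,\qquad e_xf_y=f_ye_x.$$
This is (7).

Next we check the Serre relations. We use two facts about a sequence of plus flips.

- **(F1)** If a vertex occurs twice, all six of its neighbours occur. Indeed, all six incident arrows must change in between.
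- **(F2)** If all vertices of a triangle occur, then all four vertices of some lozenge occur.

To prove (F2), let the triangle be $x\to y\to u\to x$, with $x$ flipped first. Let $x\to y'\to u\to x$ be the other triangle on $u\to x$. The arrow $x\to y'$ must leave the packing before $u$ becomes addable, so $y'$ is flipped.

A component $\Sigma$ of the Serre relation for $F$ is a combination of the products of $f_{x_1},f_{x_2},f_y$, where $x_k=(i,a_k)$ and $y=(i\pm1,b)$. By (F1) and (F2), every term vanishes unless these vertices are distinct and do not form a triangle.

In the remaining case, order the vertices as $u_1,u_2,u_3$ with no backward arrow. For $k<l$ we then have $f_{u_k}f_{u_l}=\gamma(u_k,u_l)f_{u_l}f_{u_k}$. Hence $\Sigma=\rho\,f_{u_3}f_{u_2}f_{u_1}$, where $\rho$ is a rational function of $a_1,a_2,b$ that is regular at the given point. Up to a rational factor, $\rho$ equals
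$$\gamma(x_1,x_2)\bigl(\gamma_1\gamma_2-(q+q^{-1})\gamma_1+1\bigr)+\bigl(\gamma_1\gamma_2-(q+q^{-1})\gamma_2+1\bigr),$$
where $\gamma_k=\gamma(x_k,y)=(qa_k-w)/(a_k-qw)$ and $w=d^{\pm1}b$. This vanishes identically, because
$$\gamma_1\gamma_2-(q+q^{-1})\gamma_1+1=\frac{(q-q^{-1})w\,(q^2a_1-a_2)}{(a_1-qw)(a_2-qw)},\qquad \gamma(x_1,x_2)=-\frac{q^2a_2-a_1}{q^2a_1-a_2}.$$
Reversing all products gives the Serre relation for $E$.

The $\phi_M$ are distinct, and all coefficients in (8) are nonzero. So the module is thin and irreducible. Its $q$-character is given by Proposition 3.2(b). ∎

## 5. Every irreducible thin module arises

Let $V$ be irreducible and thin, with set of $\ell$-weights $\Phi$. There is a *step* $x^+$ from $\phi$ to $\phi A_x^{-1}$ if $f_xv_\phi\ne0$, and a step $x^-$ from $\phi$ to $\phi A_x$ if $e_xv_\phi\neq0$. A *walk* is a sequence of consecutive steps. By irreducibility, there is a walk from any $\ell$-weight to any other.

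Since $[e_x,f_y]=0$ for $x\ne y$, Lemma 3.1 applies to walks. By the independence of the $A_x$, a reduced closed walk is empty.

**Lemma 5.1.** Every step can be reversed. A step at $x$ leaves $\phi$ if and only if $p_\phi(x)=1$.

*Proof.* If $p_\phi(x)=1$, then $[e_x,f_x]v_\phi\neq0$, so a step exists.

By (7), $e_x^2=f_x^2=0$. Suppose $f_xv_\phi\ne0$. The vector $f_xe_xv_\phi$ is a multiple of $v_\phi$ killed by $f_x$, so it is zero. Thus $e_xf_xv_\phi=r_x(\phi)v_\phi$. The case $e_xv_\phi\ne0$ is symmetric. So a step at $x$ from $\phi$ is reversible exactly when its *defect* $1-p_\phi(x)\ge0$ is zero.

A swap in Lemma 3.1 preserves the total defect. Indeed, starting from $\phi$, the walks $x^+y^-$ and $y^-x^+$ have total defects
$$2-p_\phi(x)-p_\phi(y)-(D\mathbf 1_x)(y)\quad\text{and}\quad 2-p_\phi(x)-p_\phi(y)+(D\mathbf 1_y)(x).$$
These agree because $D$ is antisymmetric. A deleted pair consists of two reversible steps and has defect zero. So every closed walk has total defect zero. Every step lies on a closed walk, so every step has defect zero. ∎

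**Lemma 5.2.** The set $\Phi$ determines $V$ up to isomorphism.

*Proof.* If $\phi$ and $\phi A_x^{-1}$ lie in $\Phi$, a reduced walk between them is a single step. So $\Phi$ determines the steps.

The product of the operators along a closed walk acts on its starting vector by a nonzero scalar. This scalar depends only on $\Phi$ and the walk: swaps do not change it, and each deletion contributes a factor $\pm r_x(\phi)$.

Fix an $\ell$-weight vector $v$. For each $\phi$ choose a walk $\omega_\phi$ from the $\ell$-weight of $v$ to $\phi$, and normalize $v_\phi=\omega_\phi v$. Suppose a step sends $v_\phi$ to $\lambda v_\psi$. Applying the reverse of $\omega_\psi$ expresses $\lambda$ as a ratio of two closed-walk scalars. Thus all matrix coefficients are determined. ∎

**Lemma 5.3.** Consecutive steps obey the following rules.

- **(W1)** If they have opposite signs and distinct vertices, then these vertices are non-adjacent.
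- **(W2)** If they are $x^+y^+$, then either $x\to y$, or $x,y$ are distinct and non-adjacent and the steps can be swapped.
- **(W3)** There is no walk $x^+y^+u^+$ around a triangle $x\to y\to u\to x$.

*Proof.* For (W1), let the steps be $x^\pm y^\mp$, starting at $\phi$. They can be swapped. By Lemma 5.1, both $\phi$ and $\phi A_x^{\mp1}$ have a simple pole at $y$. So $(D\mathbf 1_x)(y)=0$.

For (W2), we have $x\ne y$ because $f_x^2=0$. If $x\not\to y$, then $g(x,y)f_yf_xv_\phi\ne0$. By (7), $g(y,x)f_xf_yv_\phi\ne0$, as required.

For (W3), suppose such a walk starts at $\phi$, and put $h=\mathbf 1_x+\mathbf 1_y+\mathbf 1_u$. Since $(Dh)(x)=0$, its endpoint again has a pole at $x$. By (W1), the step available there is $x^+$. So $y^+u^+x^+$ is also a walk around the triangle. Repeating, $\phi A^{-lh}\in\Phi$ for all $l\ge0$. But $Dh$ is nonzero and its values sum to zero, so it is positive somewhere. By (2) this produces poles of unbounded order, a contradiction. ∎

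Let $T$ be a triangle. A *$T$-step* is a step at a vertex of $T$. The *initial side* of a $T$-step $x^+$ is the arrow of $T$ entering $x$, and its *final side* is the arrow of $T$ leaving $x$. For $x^-$ the two are exchanged.

**Lemma 5.4 (triangle lemma).** In any walk, the final side of a $T$-step is the initial side of the next $T$-step.

*Proof.* Take a counterexample $\sigma_0,\dots,\sigma_L$ of minimal length among all triangles. Only $\sigma_0$ and $\sigma_L$ are $T$-steps; call the others *inner*. Let $x_t$ be the vertex of $\sigma_t$.

*All steps have the same sign.* Otherwise let $\sigma_t$ be the first step whose sign differs from that of $\sigma_0$, and move it to the left.

- If $t<L$, it either cancels an inner step, or passes $\sigma_0$ and can be dropped. Both contradict minimality.
- If $t=L$, it passes all inner steps. Distinct vertices of $T$ are adjacent, so (W1) gives $x_L=x_0$. Then the walk is not a counterexample.

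Reversing the walk if necessary, we may assume all signs are plus. Write $T$ as $x\to y\to u\to x$, with $x=x_0$. Being a counterexample means $x_L\in\{x,u\}$.

*Chains.* For every $t>0$ there is $s<t$ with $x_s\to x_t$. Otherwise (W2) moves $\sigma_t$ to the front. For $t<L$ we could then drop it. For $t=L$ the last swap would make $x_0,x_L$ distinct and non-adjacent, which they are not. Symmetrically, for every $t<L$ there is $s>t$ with $x_t\to x_s$.

So every index lies on a *chain*
$$0=t_0<t_1<\dots<t_r=L,\qquad x_{t_0}\to x_{t_1}\to\dots\to x_{t_r}.$$
Since $x_L\neq y$, every chain has $r\ge2$.

Suppose all chains have $r=2$. There are no 2-cycles, so $x_L=u$. Every inner vertex is then the third vertex of the other triangle on $u\to x$. By (W2) there is only one inner step, which contradicts (W3). So some chain has $r\ge3$.

*The directions along this chain can be permuted.* Suppose consecutive indices $s<t<s'$ of the chain give arrows with directions $\epsilon_i,\epsilon_j$, where $i\ne j$. Let $T'$ be the triangle $x_s\to x_s+\epsilon_j\to x_{s'}\to x_s$. Let $\sigma_{t'}$ be the next $T'$-step after $\sigma_s$, so that $t'\le s'$.

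Since $s'-s<L$, minimality shows that $x_{t'}=x_s+\epsilon_j$. In particular $t'<s'$. Replacing $t$ by $t'$ exchanges the two directions. Hence every rearrangement of the directions is realized by a chain.

*Conclusion.* No inner vertex of a chain lies in $T$. So the direction of $x\to y$ does not occur, since we could put it first. The direction of the arrow of $T$ entering $x_L$ does not occur, since we could put it last. These two directions are different. So all $r$ arrows have the remaining direction $\epsilon$.

If $x_L=x$, then $r\epsilon=0$. If $x_L=u$, then $\epsilon=x-u$ and $(r+1)\epsilon=0$. Both are impossible, because $\epsilon$ has infinite order. ∎

**Proof of Theorem A(3) and A(4).** Let $S$ be the set of vertices at which steps occur.

*The packings.* Let $T$ be a triangle meeting $S$, and let $\phi\in\Phi$. Choose a walk that ends at $\phi$ and contains a $T$-step. Let $\alpha_T(\phi)$ be the final side of its last $T$-step. By Lemma 5.4, this is the initial side of the first $T$-step in any walk from $\phi$ that contains one. So it is independent of the choice.

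Let $T'$ be the other triangle containing $\alpha=\alpha_T(\phi)$. We claim that $\alpha_{T'}(\phi)=\alpha$. The last $T$-step occurs at an end of $\alpha$, so it is also a $T'$-step with final side $\alpha$. A next $T'$-step would have initial side $\alpha$. It would then occur at an end of $\alpha$ and be a later $T$-step. So there is none, and the claim follows.

Hence $M(\phi)=\{\alpha_T(\phi):T\cap S\neq\varnothing\}$ is a packing, and each of its arrows has an end in $S$. A step $x^\pm$ changes $M(\phi)$ by the flip $x^\pm$.

*The lozenge system.* By (2) and (3), the function $\kappa=k_{M(\phi)}-p_\phi$ does not depend on $\phi$.

For $x\in S$, evaluating just before a step at $x$ gives $\kappa(x)=3-1=2$. So, by Lemma 5.1, every flip at a vertex of $S$ comes from a step. Thus the packings $M(\phi)$ form a full class $\mathcal C$. Conditions (L1) and (L2) hold by construction. Condition (L3) holds because $\phi$ has finitely many poles. If $M(\phi)=M(\psi)$, then $p_\phi=p_\psi$, and so $\phi=\psi$ by the injectivity of $D$.

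*The polynomials.* For $x\notin S$ we have $p_\phi(x)\le0$ for all $\phi$, so $\kappa(x)\ge\max_{M}k_M(x)$. Therefore $p_\phi\le p_{M(\phi)}$ everywhere, with equality on $S$. So the $\ell$-weight corresponding to $M_0$ has the form (4) with $P$ admissible. Now $V$ and $V(\mathcal L,P)$ have the same $\ell$-weights, and Lemma 5.2 shows that they are isomorphic.

*Uniqueness.* Apply this construction to $V(\mathcal L,P)$ itself. Its steps are the flips, so (L1) shows that we recover $S$. The arrow $\alpha_T(\phi_M)$ is the arrow of $M$ in $T$, so (L2) gives $M(\phi_M)=M$. Thus the module determines $\mathcal L$, then $\phi_0$, and then $P$. This proves (3).

Finally, $(A_y)_i(0)\,(A_y)_i(\infty)=1$ for all $y$ and $i$. So, for $\mathbf s=\mathbf 0$, the element $K_i^+K_i^-$ acts by the scalar $\phi_{0,i}(\infty)\phi_{0,i}(0)$. This proves (4). ∎

## 6. Proof of Theorem B

Suppose $S=S'\sqcup S''$, with no arrow between the two parts. By (L2), each packing splits uniquely as $M'\sqcup M''$. Flips in the two parts are independent. We obtain lozenge systems $\mathcal L',\mathcal L''$ with $\mathcal C=\mathcal C'\times\mathcal C''$ and $p_M=p_{M'}+p_{M''}$.

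By (L1), each connected component of $S$ therefore contains a vertex that is flippable in $M_0$. By (L3), there are finitely many components.

Let $P=P'P''$. We claim that
$$V(\mathcal L,P)\cong V(\mathcal L',P')\otimes V(\mathcal L'',P'').\tag{9}$$
The $\ell$-weights $\phi'$ of the first factor are regular and nonzero on $S''$, and symmetrically for the second factor. On a vector with $\ell$-weights $(\phi',\phi'')$, the coproduct gives
$$(f_x,e_x)=\begin{cases}\bigl(f_x\otimes1,\ \ \phi''(x)\,e_x\otimes1\bigr),&x\in S',\\ \bigl(\phi'(x)\,1\otimes f_x,\ \ 1\otimes e_x\bigr),&x\in S''.\end{cases}$$
Choose the order on $X$ so that $S'<S''$. Multiply the basis vector $|M'\rangle\otimes|M''\rangle$ by $\prod_{x\in S''}\phi_0'(x)^{h_{M''}(x)}$. The formulas above then become (8), which proves (9). The factorization and the "only if" assertion follow.

Conversely, let $S$ be nonempty and connected, and let $P$ be constant. Suppose $V(\mathcal L,P)\cong W'\otimes W''$. Both factors are thin, because generalized $\ell$-weight spaces multiply. Both are irreducible, because a proper nonzero submodule of a factor gives one of the product.

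By Theorem A, the factors have lozenge systems with vertex sets $S',S''$. For suitable base packings, the heights of $\mathcal L$ are exactly the sums $h'+h''$ of their heights. Hence $S=S'\cup S''$.

Suppose an arrow $x\to y$ had an end in $S'$ and an end in $S''$, possibly the same end. Then each of $h'(x)-h'(y)$ and $h''(x)-h''(y)$ would take two values. So $h(x)-h(y)$ would take three values, contradicting (3).

By connectedness one part is empty, say $S''$. Then $W''=L_{P''}$. The module $W'$ has the same steps as $V(\mathcal L,P)$, so it has the same lozenge system. Thus $W'=V(\mathcal L,P')$ with $P=P'P''$, and $P''$ is constant. ∎

## 7. Proof of Theorem C

Write $\langle a,b\rangle=a\epsilon_1+b\epsilon_2$, so that $\epsilon_3=\langle-1,-1\rangle$. Let $S$ consist of the following nine vertices.

| $k$ | $u_k$ | $v_k$ | $w_k$ |
|---|---|---|---|
| 1 | $\langle0,0\rangle$ | $\langle1,0\rangle$ | $\langle2,0\rangle$ |
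| 2 | $\langle3,1\rangle$ | $\langle3,2\rangle$ | $\langle3,3\rangle$ |
| 3 | $\langle2,3\rangle$ | $\langle1,2\rangle$ | $\langle0,1\rangle$ |

The arrows within $S$ are exactly
$$u_k\to v_k\to w_k\leftarrow u_{k+1},\qquad k\in\mathbb Z/3.$$
Regard them as the covering relations of a poset.

Let $M_0$ be the set of all arrows from $X\setminus S$ to $S$. A directed triangle enters $S$ at most once, so $M_0$ is a packing. It tiles a hexagon with sides $3,2,3,2,3,2$ whose central unit triangle is removed. This is one of the regions studied in [CEKZ].

By Proposition 3.2(a), we obtain a lozenge system $\mathcal L$. Each vertex of $S$ has a neighbour outside $S$, so (3) forces all heights to take values in $\{0,1\}$. By Proposition 3.2(b), the heights are exactly the indicator functions of the order ideals $I\subset S$.

An ideal is determined by the numbers $j_k=|I\cap\{u_k,v_k,w_k\}|\in\{0,1,2,3\}$. The only constraints are $(j_k,j_{k+1})\ne(3,0)$, and no two of them can fail together. So $V=V(\mathcal L,1)$ has dimension $4^3-3\cdot4=52$. It is irreducible and thin by Theorem A, and totally prime by Theorem B.

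Now recall the modules of truncated chain configurations [FM, §§6.1, 7.2–7.4]. Their basis vectors are labelled by generalized plane partitions, which are order ideals $J\subset\mathbb Z^3$. After naming the axes suitably, the cube $(c_1,c_2,c_3)$ lies over the vertex $x_*+\sum c_k\epsilon_k$, where $x_*$ records the spectral shift.

There is a set $B$ of truncated vertices, and $f_x=0$ for $x\in B$. For $x\notin B$, the operator $f_x$ adds a cube over $x$ whenever the result is an order ideal, and is zero otherwise. The coefficient is nonzero, as the first paragraph of the proof of Lemma 5.2 also shows.

Suppose $V$ has this form, and let $J_I$ correspond to $I$. Since $q_1,q_2$ are independent, the cubes over a vertex form a chain $c+\mathbb Z(1,1,1)$. Hence
$$J_I=J_\varnothing\cup\{c_x:x\in I\},$$
where $c_x$ is the least cube over $x$ outside $J_\varnothing$.

Let $x\to y$ be an arrow in $S$, and take $I=\{t:t<y\}\setminus\{x\}$. The operator $f_y$ kills the vector labelled $I$, but not the vector labelled $I\cup\{x\}$. So $c_y$ can be added to $J_I\cup\{c_x\}$ but not to $J_I$. Therefore $c_y$ covers $c_x$ in $\mathbb Z^3$. Writing $|c|=c_1+c_2+c_3$, we get
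$$|c_{u_k}|+2=|c_{w_k}|=|c_{u_{k+1}}|+1\qquad(k\in\mathbb Z/3).$$
Summing over $k$ gives $6=3$, a contradiction.

It remains to prove the last assertion. On $S$, the function $p_{M_0}$ takes the values $1,0,-1$ at $u_k,v_k,w_k$. Off $S$ it equals $-\max_I D\mathbf 1_I$. Inspecting the neighbours of $S$ shows that this is $-1$ at $\langle-1,-1\rangle,\langle4,1\rangle,\langle2,4\rangle$ and zero elsewhere. So $\mathbf s$ is the sum of the unit vectors of colours $-1,2,4$ modulo $n$.

The shifted MacMahon module [FM, §7.5] is irreducible and thin, and its highest $\ell$-weight has one simple pole and no zero. Take three such modules, of colours $-1,2,4$, in three other connected components of $X$. The union of the four lozenge systems is a lozenge system, and for constant $P$ its shift is $\mathbf 0$. For a suitable constant $P$, Theorem A(4) gives an $\mathcal E_n$-module. By Theorem B, $V$ is a tensor factor of it. ∎

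## 8. The cases $n=1,2$

For $n=2$, take $g_{ii}=z-q_2w$ and $g_{01}=-g_{10}=(z-q_1w)(z-q_3w)$. For $n=1$, take $g_{00}=\prod_k(z-q_kw)$. The algebra is defined by (1) and the following Serre relations, for $Y=E,F$ (see [FJMM2]):
$$\begin{aligned}
&\operatorname{Sym}_{z_1,z_2,z_3}\,[Y_i(z_1),[Y_i(z_2),[Y_i(z_3),Y_{i+1}(w)]_{q^2}]]_{q^{-2}}=0&&(n=2),\\
&\operatorname{Sym}_{z_1,z_2,z_3}\,z_2z_3^{-1}[Y(z_1),[Y(z_2),Y(z_3)]]=0&&(n=1).
\end{aligned}$$
Here $[a,b]_p=ab-pba$.

**Theorem D.** Theorems A and B hold for $n=1,2$, provided that no $q_k$ is a root of unity and $\epsilon_1,\epsilon_2,\epsilon_3$ are distinct.

*Proof.* The statements of §2.2 remain true. In Lemma 4.1, for $n=1$, we have $\alpha_1/\alpha_0=\prod_k(1-q_k)\ne0$. Section 5 does not use the Serre relations. So it only remains to verify them for (8).

By (F1), components with a repeated vertex vanish. By (F2), so do components containing a triangle. Indeed, for $n=1$ a component has only three vertices. For $n=2$ its colours are $i,i,i,i+1$, whereas a lozenge has two vertices of each colour.

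There is no directed 4-cycle with colours $i,i,i,i+1$, since its directions would sum to $-2\epsilon_1$, $\epsilon_2$ or $-2\epsilon_3$. So in the remaining cases the vertices can be ordered $u_1,\dots,u_l$ with no backward arrow.

As in Section 4, the component equals $\rho\,f_{u_l}\cdots f_{u_1}$. Here $\rho$ is a rational function of $q,d$ and the spectral parameters. It is independent of the module and regular at the given point.

For generic parameters, take a tensor product of Fock modules [FJMM2] whose highest $\ell$-weights have their poles at $u_1,\dots,u_l$. The Serre relations hold in it, and $f_{u_l}\cdots f_{u_1}$ does not kill the highest vector. Hence $\rho$ vanishes identically. ∎
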